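\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathrsfs,mathtools}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\hz}{\mathsf{h}^0}
\newcommand{\Isom}{\operatorname{\mathsf{Isom}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bil}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title{On the local isomorphism property at general and very general points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By a \emph{family} we mean a proper smooth holomorphic map $f\colon X\to S$ with connected fibers $X_s$. Complex spaces are Hausdorff and second countable, and $S$ is reduced. Two families $f$ and $f'$ over $S$ are \emph{pointwise isomorphic} if $X_s\cong X'_s$ for every $s$. They are \emph{locally isomorphic} at $o\in S$ if their restrictions $f_U$ and $f'_U$ to some open neighborhood $U$ of $o$ are isomorphic over $U$. The points where this fails form a closed set $B(f,f')\subset S$. The family $f$ has the \emph{local isomorphism property} at $o$ if $o\notin B(f,f')$ for every $f'$ that is pointwise isomorphic to $f$. If $f_U$ has this property at $o$ for all open $U\ni o$, we speak of the \emph{strong} local isomorphism property. For a compact complex manifold $Y$ we write $\hz(Y)$ for the dimension of its space of holomorphic vector fields.

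Wehler \cite{Weh77} asked whether constancy of $\hz(X_s)$ implies the local isomorphism property, and Meersseman \cite[Theorem 3]{Mee11} claimed that it does. Kirschner \cite{Kir18} refuted the claim with a pair of families of K3 surfaces. He then asked whether the property holds at least at the general, or at the very general, point of $S$. More recently Li \cite[Conjecture 1.2]{Li26} formulated the conjecture that $B(f,f')$ is nowhere dense for pointwise isomorphic families with constant $\hz$ over a manifold. He proved it when $S$ is a Riemann surface and the fibers are projective and not uniruled.

We answer both halves of Kirschner's question and prove the conjecture. At the general point the answer is negative, even if the exceptional analytic set is allowed to depend on $f'$.

\begin{theo}\label{wild}
There are pointwise isomorphic families $f$ and $f'$ of compact complex fourfolds over a disc $\Delta\ni0$, with $\hz(X_t)=1$ for all $t\in\Delta$, such that $B(f,f')$ accumulates at $0$. In particular no proper closed analytic subset of $\Delta$ contains $B(f,f')$.
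\end{theo}

If $f'$ may vary, then every nontrivial family of K3 surfaces yields counterexamples, and it does so near each point of its base.

\begin{theo}\label{k3}
Let $f$ be a family of K3 surfaces over a connected complex manifold $S$, and assume that $f$ is not locally trivial. Then the strong local isomorphism property fails on a dense subset of $S$. If $\dim S=1$, the local isomorphism property itself fails on a dense subset of $S$.
\end{theo}

At the very general point the answer is positive, with no assumption on the fibers or on $\hz$. Call a subset of $S$ \emph{thin} if it lies in a countable union of nowhere dense, locally closed analytic subsets.

\begin{theo}\label{verygeneral}
Every family $f\colon X\to S$ has the strong local isomorphism property at all points outside a thin subset of $S$. In particular, if $f'$ is pointwise isomorphic to $f$, then $f$ and $f'$ are locally isomorphic at all points of a dense open subset of $S$.
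\end{theo}

Finally, the phenomenon of Theorem~\ref{wild} cannot occur for K\"ahler fibers.

\begin{theo}\label{kaehler}
If $f$ and $f'$ are pointwise isomorphic families over $S$ whose fibers are K\"ahler, then $B(f,f')$ lies in a nowhere dense closed analytic subset of $S$.
\end{theo}

The caps in Section~\ref{construction} are a twisted form of Kato's degeneration of blown-up Hopf surfaces \cite{Kat78}. The noncompactness that we exploit is the ``infinite bubbling'' of Dloussky and Teleman \cite{DT12}. Theorem~\ref{k3} builds on Kirschner's use of a reflection. Over a curve this amounts to the elementary modification of Burns and Rapoport \cite{BR75}, whose relevance was noted by Kirschner and Schwald \cite[\S4]{Kir18}. The density argument is a variant of the one for jumps of the Picard number; compare \cite{Ogu03}.

\section{Construction of the fourfolds}\label{construction}

Each fourfold consists of a neck and two caps. It has an infinite cyclic cover that maps to $\CC$, with general fiber a noncompact commutative Lie group.

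\subsection*{A family of groups}
Put $\Gamma=\ZZ[i]^2$, $T=\CC^2/\Gamma$, $\gamma_0=(1,0)\in\Gamma$, and
\[
A=\begin{pmatrix}1+i&1\\ i&1\end{pmatrix}.
\]
Since $\det A=1$ and $\det(A-1)=-i$, both $A$ and $A-1$ are automorphisms of $\Gamma$. The trace of $A$ is not real, so the eigenvalues are $\alpha^{\pm1}$ with $|\alpha|>1$ and $\alpha\notin\RR$. Set
\[
\lambda=1/\bar\alpha,\qquad E=\CC^*/\lambda^\ZZ,
\]
and write $[z]\in E$ for the class of $z$. We have $\alpha^{\pm1}\notin\lambda^\ZZ$. Hence the sheaf $\mathscr V$ on $E$ of holomorphic $\CC^2$-valued solutions of $u(\lambda z)=Au(z)$ is a sum of two nontrivial line bundles of degree $0$, and
\begin{equation}\label{vanishing}
\HH^0(E;\mathscr V)=\HH^1(E;\mathscr V)=0.
\end{equation}

As $\gamma_0$ is not an eigenvector of $A$, there is an antilinear form $\eta$ on $\CC^2$ with $\eta\circ A=\bar\alpha\eta$ and $\eta(\gamma_0)=3\pi i$. Let $L\to\CC\times T$ be the holomorphic line bundle obtained from $\CC\times\CC^2\times\CC$ by the identifications
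\[
(z,v,w)\sim(z,v+\gamma,e^{z\eta(\gamma)}w),\qquad\gamma\in\Gamma.
\]
Let $G\subset L$ be the complement of the zero section, and let $G_U$ be its part over $U\subset\CC$. The rule $[z,v,w][z,v',w']=[z,v+v',ww']$ makes each fiber $G_z$ a commutative Lie group. It contains the scalars by way of $\iota_z(s)=[z,0,s]$. We identify $\pi_1(G_z)$ with $\Gamma\oplus\ZZ$, letting $(\gamma,k)$ correspond to the period $(\gamma,z\eta(\gamma)+2\pi ik)$ of $(v,\log w)$. The formulas
\begin{gather*}
\norm{[z,v,w]}=|w|e^{-\Re(z\eta(v))},\\
\phi[z,v,w]=[\lambda z,Av,w],\qquad \tau[z,v,w]=[-z,-v,w]
\end{gather*}
define a multiplicative norm and two commuting automorphisms of $L$. Both automorphisms respect the norm, the group law, and the scalars.

\begin{lemm}\label{functions}
For open $U\subset\CC$, every holomorphic function on $G_U$ depends on $z$ only.
\end{lemm}
\begin{proof}
The flat bundle $L_z$ on $T$ is torsion only if $z\eta$ is the antilinear part of a real-linear form that maps $\Gamma$ to $2\pi i\mathbb Q$. This happens for countably many $z$. For the remaining $z$ no nonzero power of $L_z$ has a nonzero section. Laurent expansion in $w$ then shows that the function is constant on $G_z$, and we conclude by continuity.
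\end{proof}

\subsection*{Nodes and chains}
Let $U$ be a small disc centered at $y\in\CC$, and put $\zeta=z-y$. A \emph{type} at $y$ is a holomorphic family of injective homomorphisms $\kappa_z\colon\CC^*\to G_z$, $z\in U$, such that $\norm{\kappa_z(s)}=|s|^{l(z)}$ with $l>0$. The \emph{node} of type $\kappa$ is the quotient of the manifold
\[
\{(g,a,b)\in G_U\times\CC^2\mid ab=\zeta\}
\]
by the free and proper $\CC^*$-action $s\cdot(g,a,b)=(g\kappa(s)^{-1},sa,s^{-1}b)$. The maps
\[
g'=g\kappa(a),\qquad g''=g^{-1}\kappa(b)
\]
identify the open subsets $\{a\neq0\}$ and $\{b\neq0\}$ of the node with $G_U$, and $g'g''=\kappa(\zeta)$. The fiber over $y$ has two smooth components. They cross along $\{a=b=0\}$, which is the critical locus of $z$. The functions $\norm{g'}$ and $\norm{g''}$ extend continuously by zero. Choosing representatives with $\norm g=1$, we see that
\begin{equation}\label{nodeproper}
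(z,\norm{g'},\norm{g''})\ \text{maps the node properly to }U\times[0,\infty)^2.
\end{equation}

The \emph{chain} of type $(\kappa_1,\dots,\kappa_m)$ is obtained from the nodes of these types by gluing $\{b\ne0\}$ in each node to $\{a\ne0\}$ in the next one, so that $g''$ becomes the inverse of the next $g'$. The map $h=g'$ of the first node is the \emph{coordinate} of the chain. For $m=0$ the chain is $G_U$.

For a holomorphic section $u$ of $G_U$, the maps $(g,a,b)\mapsto(ug,a,b)$ and $(g,a,b)\mapsto(g^{-1},b,a)$ descend to every node. This gives two rules. First, a chain with coordinate $h$ is also a chain of the same type with coordinate $uh$. Second, it is a chain of the reversed type with coordinate $\kappa_1(\zeta)\cdots\kappa_m(\zeta)h^{-1}$.

Clearly $\iota$ is a type at every point. Another type is given by
\[
\nu_z(e^{2\pi is})=[z,s\gamma_0,e^{\pi is(3z-4)}],\qquad s\in\CC.
\]
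Indeed, a direct computation yields $\norm{\nu_z(a)}=|a|^{3\Re z-2}$. For $z$ near $1$ the exponent is positive, and $\nu_z$ is then injective because $\gamma_0$ is primitive. So $\nu$ is a type at $1$, and $\nu^\tau_z=\tau\circ\nu_{-z}$ is a type at $-1$. The classes of $\iota$, $\nu$, and $\nu^\tau$ in $\Gamma\oplus\ZZ$ are $(0,1)$, $(\gamma_0,-2)$, and $(-\gamma_0,-2)$. The negative entries are what allows us to attach a cap at both ends of the neck.

\subsection*{The neck}

\begin{lemm}\label{sigma}
There are $c\in\CC^*$ and a holomorphic section $\sigma$ of $G$ over $\CC^*\setminus\pm\lambda^\ZZ$ such that
\[
\sigma(\lambda z)=cz^4\phi(\sigma(z)),\qquad\sigma(-z)=\tau(\sigma(z)),
\]
and such that $\sigma(z)\nu_z(z-1)^{-1}$ extends to a holomorphic section of $G$ near $1$.
\end{lemm}
\begin{proof}
Let $\mathscr G$ be the sheaf on $E$ of holomorphic sections of $G_{\CC^*}/\langle\phi\rangle$, and let $\underline\Gamma\subset\mathscr V$ be the local system defined by $\Gamma$. There are exact sequences
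\[
0\to\mathscr O^*\to\mathscr G\to\mathscr V/\underline\Gamma\to0,\qquad
0\to\underline\Gamma\oplus\ZZ\to\mathscr V\oplus\mathscr O\to\mathscr G\to0,
\]
the second of which contains the usual exponential sequence. By Poincar\'e duality $\HH^2(E;\underline\Gamma)=\Gamma/(A-1)\Gamma=0$. With \eqref{vanishing} this gives $\HH^1(E;\mathscr V/\underline\Gamma)=0$. Thus every $\mathscr G$-torsor is induced by a line bundle. The degree of this bundle is the Chern class of the torsor in $\HH^2(E;\underline\Gamma\oplus\ZZ)=\ZZ$.

Glue the trivial torsors over $E\setminus\{[1]\}$ and over a disc around $[1]$ so that the unit section of the former equals $\nu_z(z-1)$ in the latter. The Chern class of the result is the image of the class $(\gamma_0,-2)$ of the gluing loop. So the torsor is induced by a line bundle of degree $-2$, and such a bundle has a factor of automorphy $c_1z^2$. The unit section thereby becomes a section $\sigma_1$ of $G$ over $\CC^*\setminus\lambda^\ZZ$ which satisfies $\sigma_1(\lambda z)=c_1z^2\phi(\sigma_1(z))$ and has the required behavior at $1$. Now take $\sigma(z)=\sigma_1(z)\tau(\sigma_1(-z))$ and $c=c_1^2$.
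\end{proof}

Take two copies $G^\pm$ of $G_{\CC^*}$, with tautological coordinates $g^\pm$. Glue them over $\CC^*\setminus\pm\lambda^\ZZ$ by the equation
\[
g^+g^-=\sigma(z).
\]
By Lemma~\ref{sigma} the gluing is compatible with the automorphism
\begin{equation}\label{F}
F\colon\quad g^+\mapsto cz^3\phi(g^+),\qquad g^-\mapsto z\phi(g^-).
\end{equation}
Over a small disc around $1$, the glued space is the node of type $\nu$ minus its critical locus. Here $g'=g^+$, and $g''$ differs from $g^-$ by a holomorphic section of $G$. The same holds around $-1$ with $\nu^\tau$. We fill in these two critical loci, and we use the powers of $F$ to do likewise over all of $\pm\lambda^\ZZ$. The result is a complex manifold $\tilde M\to\CC^*$. The \emph{neck} is $M=\tilde M/\langle F\rangle\to E$.

Multiplying $\norm{g^\pm}$ by suitable positive continuous functions of $z$, that is, choosing metrics on two line bundles over $E$, we obtain $F$-invariant functions $\rho^\pm$. They extend by zero to continuous functions on $M$, and $G^\pm/\langle F\rangle=\{\rho^\pm>0\}$. By \eqref{nodeproper} and the compactness of $E$,
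\begin{equation}\label{neck}
(\rho^+,\rho^-)\colon M\to[0,\infty)^2\ \text{is proper and}\ \rho^+\rho^-\ \text{is bounded.}
\end{equation}

\subsection*{The caps}
Fix $k\ge1$ and $c_0\in\CC^*$. Choose $0<r<1$ with $|c_0|(2r)^k\le1/2$, and let $\Delta=\{|t|<r\}$. For $x\in\Delta^k$ define polynomials $\ell_n(z)$, $n\in\ZZ$, of degree one by
\[
\ell_0=c_0(z-x_1),\qquad\ell_{j-1}=z-x_j\quad(2\le j\le k),\qquad\ell_{n+k}(z)=\ell_n(\lambda z).
\]
The product $p=\ell_0\cdots\ell_{k-1}$ satisfies $|p(z)|\le1/2$ for $|z|\le r$.

Let $\bar L=L\cup\{\infty\}$ be the projective completion of $L$. Let $\bar K$ be the space of pairs $(x,(g_n)_{n\in\ZZ})$ where $x\in\Delta^k$, the $g_n\in\bar L$ lie over one point of $\CC\times T$, and
\[
g_{n+1}=\ell_n(z)g_n\quad\text{for all }n.
\]
These equations are read homogeneously: for $g_n=[u_n:v_n]$ in a local trivialization they mean $u_{n+1}v_n=\ell_nu_nv_{n+1}$. With the product topology, $\bar K$ is Hausdorff and proper over $\Delta^k\times\CC$. It carries the homeomorphism $F(x,(g_n))=(x,(\phi g_{n+k}))$.

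Let $\tilde K\subset\bar K$ be the complement of the constant sequences $0$ and $\infty$. In $\bar K$, if $g_n$ is finite then so is $g_{n+1}$, and if $g_{n+1}$ is nonzero then so is $g_n$. Hence the open sets $\{g_n\ne0,\ g_{n+1}\ne\infty\}$ cover $\tilde K$. On such a set $a=g_{n+1}$ and $b=1/g_n$ determine the whole sequence, and their only relation is $ab=\ell_n(z)$. This relation can be solved for $z$. So $\tilde K$ is a complex manifold, $\tilde K\to\Delta^k$ is a submersion, and $F$ is holomorphic on $\tilde K$.

For $z\ne0$ put
\[
g=g_0\prod_{j=1}^k\prod_{n\ge1}(1-\lambda^nx_j/z)^{-1}.
\]
Since $g_0=p(\lambda^{-1}z)\cdots p(\lambda^{-m}z)g_{-mk}$, locally on $\Delta^k\times\CC^*$ this is $g_n$ times a holomorphic unit, for all $n\ll0$. Thus $g$ identifies an open subset of $\bar K$ with $\Delta^k\times L_{\CC^*}$, the zero section corresponding to the zero sequences. On this subset $F$ acts by
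\begin{equation}\label{Fcap}
g\mapsto c_0z^k\phi(g),
\end{equation}
independently of $x$. Let $\rho$ be an $F$-invariant continuous norm on $L_{\CC^*}$.

\begin{lemm}\label{cap}
The group $\langle F\rangle$ acts freely and properly on $\tilde K$. On the \emph{cap} $K=\tilde K/\langle F\rangle$, the function $\rho(g)$ extends by $\infty$ to a continuous function $\rho\colon K\to(0,\infty]$, and $\{\rho\ge1\}$ is proper over $\Delta^k$.
\end{lemm}
\begin{proof}
The set $D=\{|z|\le r,\ \norm{g_0}\le1\}\subset\bar K$ is proper over $\Delta^k$. The bound on $p$ has three consequences: $F(D)$ lies in the interior of $D$; the union of the sets $F^m(D)$, $m\in\ZZ$, consists of all sequences other than $\infty$; and their intersection consists of the zero sequences over $z=0$.

Let $\hat K\supset\tilde K$ be the union minus the intersection. Every compact subset of $\hat K$ lies in some $F^{-m}(D)\setminus F^m(D)$, so the action on $\hat K$ is free and proper. The quotient $\hat K/\langle F\rangle$ is proper over $\Delta^k$, being the image of $D\setminus\operatorname{int}F(D)$. It contains $\Delta^k\times(L_{\CC^*}/\langle F\rangle)$ as an open subset, and $K$ is the complement of the zero section. Now $L_{\CC^*}/\langle F\rangle$ is a line bundle over a compact manifold. Hence the sets $\{\rho\le R\}$ are closed in $\hat K/\langle F\rangle$, while the sets $\{\rho<R\}$ are open. Both remaining assertions follow.
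\end{proof}

\subsection*{The two families}
Using a common radius $r$, let $K^+$ be the cap with $(k,c_0)=(3,c)$ and parameters $x_1,x_2,x_3$. Let $K^-$ be the cap with $(k,c_0)=(1,1)$ and parameter $x_4$. Pull both back to $\Delta^4$. By \eqref{F} and \eqref{Fcap} we may glue $K^\pm$ to $\Delta^4\times M$ along $\Delta^4\times(G^\pm/\langle F\rangle)$, by setting $g=g^\pm$. Call the result $Z$.

By \eqref{neck} and Lemma~\ref{cap}, the functions $\rho^\pm$ extend continuously to $Z\to[0,\infty]$, one of them being $0$ where the other is $\infty$. The three pieces of $Z$ are $\{\rho^+>0\}$, $\{\rho^->0\}$, and $\{\rho^+,\rho^-<\infty\}$. Two points that are not separated by $(\rho^+,\rho^-)$ therefore lie in a common piece, so $Z$ is Hausdorff. Moreover $Z$ is covered by $\{\rho^+\ge1\}$, $\{\rho^-\ge1\}$, and $\{\rho^+,\rho^-\le1\}$, which are all proper over $\Delta^4$.

Gluing $\tilde K^\pm$ and $\Delta^4\times\tilde M$ in the same way gives an infinite cyclic cover $\tilde Z\to Z$ with a holomorphic function $z\colon\tilde Z\to\CC$. Each fiber $\tilde Z_x$ contains $G^+$ as a dense open subset, so it is connected. Thus $Z\to\Delta^4$ is a family of compact complex fourfolds. We define $f\colon X\to\Delta$ and $f'\colon X'\to\Delta$ as its pullbacks along
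\[
x(t)=(t,\,t^2,\,-t^4,\,-t)\qquad\text{and}\qquad x'(t)=(t,\,-t^2,\,t^4,\,-t).
\]

\section{Verification of the properties of the fourfolds}

\begin{lemm}\label{h0}
We have $\hz(Z_x)=1$ for all $x\in\Delta^4$.
\end{lemm}
\begin{proof}
The scalar action $(g^+,g^-)\mapsto(sg^+,s^{-1}g^-)$ extends over the nodes and the caps, and it commutes with $F$. So $\hz(Z_x)\ge1$.

Conversely let $\xi$ be an $F$-invariant holomorphic vector field on $\tilde Z_x$. By Lemma~\ref{functions}, on $G^+$ we can write
\[
\xi=q(z)\partial_z+u_1(z)\partial_{v_1}+u_2(z)\partial_{v_2}+\xi_0\,w\partial_w
\]
in the local coordinates $(z,v,w)$; note that $dz$, $dv_1$, and $dv_2$ are global forms. Invariance gives $q(\lambda z)=\lambda q(z)$, so $q$ is a multiple of $z$. The function $dz(\xi)$ vanishes at the critical points over $z=1$, whence $q=0$. Then $\xi_0$ is globally defined, so it depends on $z$ only. By invariance $\xi_0$ is constant and $(u_1,u_2)$ is a global section of $\mathscr V$. That section is zero by \eqref{vanishing}.
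\end{proof}

We now describe $\tilde Z_x$ when all $x_j$ are nonzero. The function
\[
\theta(z)=\prod_{n\ge0}(1-\lambda^nz)\prod_{n\ge1}(1-\lambda^n/z)
\]
has simple zeros exactly on $\lambda^\ZZ$ and satisfies $\theta(\lambda z)=-\theta(z)/z$. Put
\[
\vartheta^+(z)=\prod_{j=1}^3\theta(z/x_j),\qquad\vartheta^-(z)=\theta(z/x_4),\qquad\vartheta=\vartheta^+\vartheta^-,\qquad h^\pm=\vartheta^\pm g^\pm.
\]
Then
\begin{equation}\label{h}
h^+h^-=\vartheta\sigma,\qquad h^+\circ F=-cx_1x_2x_3\,\phi(h^+).
\end{equation}
On $\tilde K^\pm_x$ we have $h^\pm=g_0\prod_j\prod_{n\ge0}(1-\lambda^nz/x_j)$. Locally on all of $\CC$ this is $g_n$ times a unit, for $n\gg0$. We obtain the following description.
\begin{enumerate}
\item[(A)] Each of $h^+$ and $h^-$ identifies a dense open subset of $\tilde Z_x$ with $G$. These two subsets contain all points over $z=0$, because no $\ell_n$ vanishes there.
\item[(B)] Let $y\in\CC^*$, and let $m^\pm$ be the order of $\vartheta^\pm$ at $y$. Over a small disc around $y$, the manifold $\tilde Z_x$ is a chain with coordinate $h^+$. It consists of $m^+$ nodes of type $\iota$, then the node of the neck if $y\in\pm\lambda^\ZZ$, and then $m^-$ nodes of type $\iota$.
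\end{enumerate}
For (B), observe that exactly $m^\pm$ of the polynomials $\ell_n$ of the respective cap vanish at $y$. So over the disc $\tilde K^\pm_x$ is a chain of $m^\pm$ nodes of type $\iota$ with coordinate $h^\pm$. The two rules for chains then give the assertion.

\begin{lemm}\label{pointwise}
The families $f$ and $f'$ are pointwise isomorphic.
\end{lemm}
\begin{proof}
As $x(0)=x'(0)$, we may assume $t\ne0$. Primes refer to $x'(t)$. The divisors of $\vartheta$ and $\vartheta'$ on $E$ are
\[
[t]+[t^2]+[-t^4]+[-t]\qquad\text{and}\qquad[t]+[-t^2]+[t^4]+[-t],
\]
where the last summand is the divisor of $\vartheta^-=\vartheta'^-$.

If $[t]=[\pm1]$, put $\epsilon=1$ and $\beta=\mathrm{id}_G$. In this case $\vartheta^+$ and $\vartheta'^+$ both have the divisor $[t]+[1]+[-1]$. So the chains in (B) for $x(t)$ and $x'(t)$ have the same type at every $y$.

If $[t]\ne[\pm1]$, put $\epsilon=-1$ and $\beta=\tau$. The order of $\vartheta$ at $y$ equals the order of $\vartheta'$ at $-y$. Moreover $m^-=0$ at all points of $\pm\lambda^\ZZ$, and $\tau$ interchanges $\nu$ and $\nu^\tau$. So $\tau$ carries the type of the chain for $x(t)$ at $y$ to the type of the chain for $x'(t)$ at $-y$.

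In both cases the equation $h'^+=\beta(h^+)$ defines a biholomorphism between dense open subsets of $\tilde Z_{x(t)}$ and $\tilde Z_{x'(t)}$. It covers $z\mapsto\epsilon z$, and it commutes with $F$ by \eqref{h}. By (B) it extends biholomorphically over $\CC^*$. The functions $\vartheta'(\epsilon z)$ and $\vartheta(z)$ have the same zeros and the same factor of automorphy $t^8z^{-4}$, so their quotient is constant. By \eqref{h} and Lemma~\ref{sigma}, our map is therefore also given by $h'^-=\mathrm{const}\cdot\beta(h^-)$. By (A) it extends biholomorphically over $z=0$. It descends to an isomorphism $X_t\to X'_t$.
\end{proof}

\begin{lemm}\label{cover}
If all $x_j$ are nonzero, then $\tilde Z_x$ is the maximal abelian cover of $Z_x$.
\end{lemm}
\begin{proof}
Embed $G$ in $\tilde Z_x$ by means of $h^+$. We pass from $\tilde Z_x$ to $G_{\CC^*}$ by removing first the divisor $\{z=0\}$ and then a locally finite union of components of fibers of $z$. Hence $\pi_1(G_{\CC^*})$, and a fortiori $\pi_1(G)=\Gamma\oplus\ZZ$, surjects onto $\pi_1(\tilde Z_x)$. The class $(0,1)$ is an orbit of the scalar circle action. This action has fixed points in the nodes of type $\iota$, so the class maps to zero. On $\Gamma$ the map $F$ acts by $A$, and $A-1$ is invertible. Thus the $F$-coinvariants of $\HH_1(\tilde Z_x;\ZZ)$ vanish, and $\HH_1(Z_x;\ZZ)$ is the deck group $\langle F\rangle$.
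\end{proof}

\begin{proof}[Proof of Theorem~\ref{wild}]
In view of Lemmas \ref{h0} and \ref{pointwise}, it suffices to show that every point $o=\lambda^n$ of $\Delta$ lies in $B(f,f')$. Suppose that the families are isomorphic over a small disc around $o$. By Lemma~\ref{cover} the isomorphism lifts to a holomorphic family of isomorphisms
\[
\Psi_t\colon\tilde Z_{x(t)}\to\tilde Z_{x'(t)}
\]
that conjugate $F$ to $F^{\pm1}$. By (A) and Lemma~\ref{functions}, the holomorphic functions on either side are the entire functions of $z$. So $\Psi_t$ covers an automorphism of $\CC$ that conjugates multiplication by $\lambda$ to multiplication by $\lambda^{\pm1}$. This automorphism must be $z\mapsto\epsilon(t)z$, and $\epsilon(t)\in\CC^*$ is continuous in $t$.

Critical values of $z$ go to critical values. Hence translation by $[\epsilon(t)]$ takes the first of the sets
\[
\{[1],[-1],[t],[-t],[t^2],[-t^4]\},\qquad\{[1],[-1],[t],[-t],[-t^2],[t^4]\}
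\]
to the second. Assume that $[t]$ is not a torsion point of $E$. Then each set has six elements, and the products of these elements agree. So $[\epsilon(t)]^6=[1]$. The only element of the second set that differs from $[t^2]$ by torsion is $[-t^2]$, whence $[\epsilon(t)]=[-1]$. By continuity this also holds for $t=o$. After composing with a power of $F$ we have $\epsilon(o)=-1$.

Consequently the fiber of $\tilde Z_{x(o)}$ over $1$ is isomorphic to the fiber of $\tilde Z_{x'(o)}$ over $-1$. By (B) these are the central fibers of chains of the types
\[
(\iota,\iota,\nu)\qquad\text{and}\qquad(\iota,\nu^\tau,\iota).
\]
In both fibers the two outer components are noncompact. In the first fiber the component between the two nodes of type $\iota$ is a $\mathbb P^1$-bundle over $T$. It is compact, with first Betti number $4$. In the second fiber each inner component is the union of $G_{-1}$ and two divisors, whose meridians have the classes $\pm(0,1)$ and $\pm(-\gamma_0,-2)$. These classes are independent in $\pi_1(G_{-1})\cong\ZZ^5$, so the first Betti number of the component is at most $3$. This is a contradiction.
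\end{proof}

\section{Families of K3 surfaces}

We prove Theorem~\ref{k3}, using the following facts from \cite[Chapters 6--8]{K3book}. A K3 surface has a universal deformation, and its period map is a local isomorphism onto the period domain. K3 surfaces with Hodge isometric second integral cohomology are isomorphic. A Hodge isometry that takes a K\"ahler class to a K\"ahler class is induced by a unique isomorphism. A \emph{root} is an integral class of square $-2$. The hyperplanes orthogonal to the roots of type $(1,1)$ form a locally finite arrangement in the positive cone, and the K\"ahler cone is one of its chambers.

Fix $s_0\in S$ and a ball $U$ around $s_0$. Identify all $\HH^2(X_s;\ZZ)$, $s\in U$, with one lattice $\Lambda$. Choose a holomorphic map $\omega\colon U\to\Lambda_\CC$ such that $\omega(s)$ spans $\HH^{2,0}(X_s)$. The period map $[\omega]$ is not constant, for otherwise analytic continuation and universality would make $f$ locally trivial. Let $H_s\subset\Lambda_\RR$ be the space of real $(1,1)$-classes, which has signature $(1,19)$. Let $C_s\subset H_s$ be the component of the set of classes of positive square that contains the K\"ahler classes. Put
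\[
N=\{v\in\Lambda\mid\bil v\omega\equiv0\},
\]
and let $O$ be the group of isometries of $\Lambda$ that preserve $\CC\omega(s)$ and $C_s$ for all $s\in U$.

\begin{lemm}\label{chambers}
Arbitrarily close to $s_0$ there are points $o$ such that $O$ is not transitive on the chambers of $C_o$.
\end{lemm}
\begin{proof}
There is an isotropic vector $u\in\overline{C_{s_0}}$ with $\bil u\omega\not\equiv0$. Indeed the isotropic vectors span $H_{s_0}$. If all of them were orthogonal to $\omega$, then $\omega$ would stay in the plane spanned by $\omega(s_0)$ and its conjugate, and this plane has only two isotropic lines. Note that $u\notin N_\RR$.

The ray of $u$ is a limit of rays of roots. To see this, recall that rational isotropic rays are dense among the real ones. A primitive isotropic $e\in\Lambda$ lies in a unimodular hyperbolic plane. The orthogonal complement of this plane is even, unimodular, and indefinite, so it contains a root $d$. The rays of the roots $d+ne$ tend to the ray of $e$.

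So we can choose roots $d_n$ and numbers $r_n>0$ with $r_nd_n\to u$. By Hurwitz's theorem, applied on a suitable line through $s_0$, there are points $s_n\to s_0$ with $\bil{d_n}{\omega(s_n)}=0$ for large $n$. We claim that for large $n$ there is a vector $v$ in the closure of a chamber of $C_{s_n}$ such that
\begin{equation}\label{side}
\bil{gv}{d_n}>0\quad\text{for all }g\in O.
\end{equation}
The claim proves the lemma, since the orbit of that chamber misses the chambers on which $d_n$ is negative. There are three cases.

Suppose first that $N$ contains a vector of positive square. Then the orthogonal complement of $N_\RR$ in $H_{s_0}$ is negative definite. So the orthogonal projection of $u$ to $N_\RR$ lies in the cone $N_\RR\cap C_{s_0}=N_\RR\cap C_{s_n}$. The same holds for the projection of $d_n$ when $n$ is large. As $O$ preserves this cone, every $v$ in it satisfies \eqref{side}.

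Suppose next that $N$ is negative semidefinite and degenerate. Its radical has rank one and a generator $v$ that lies in all $\overline{C_s}$. This $v$ is fixed by $O$. As $u$ and $v$ are not proportional, $\bil uv>0$, which gives \eqref{side}. It remains to place $v$ in the closure of a chamber. Let $\kappa$ be a K\"ahler class on $X_{s_n}$. Only finitely many lattice points of $\overline{C_{s_n}}$ have $\kappa$-degree below a given bound. So the orbit of $v$ under the group generated by the reflections in the roots of $H_{s_n}$ has an element of least degree. This element is nonnegative on all roots of $H_{s_n}$ of positive degree, hence lies in the closed K\"ahler cone.

Suppose finally that $N$ is negative definite or zero. We show that $O$ is finite. For $g\in O$ we have $g\omega=\chi(g)\omega$ with a constant $\chi(g)$. As $[\omega]$ is not constant, $\chi(g)$ is a multiple root of the characteristic polynomial of $g$, and so are its Galois conjugates. On the other hand $g$ preserves $H_{s_0}$ and its positive definite complement. So $g$ has at most one eigenvalue of modulus greater than $1$, counted with multiplicity. By Kronecker's theorem $\chi(g)$ is a root of unity, of degree at most $22$. Hence $\chi(O)$ is finite. If $\chi(g)=1$, then $(g-1)\Lambda\subset N$, so $g$ is the identity on $N^\perp$. Thus $\ker\chi$ embeds into the finite isometry group of $N$.

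Averaging now gives an $O$-invariant $v_0\in C_{s_0}$, and $\bil{v_0}u>0$. For large $n$ the orthogonal projection $v$ of $v_0$ to $H_{s_n}$ is $O$-invariant and lies in $C_{s_n}$. It satisfies $\bil v{d_n}=\bil{v_0}{d_n}>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{k3}]
Take $o$ as in Lemma~\ref{chambers}, and let $\mathcal K\subset C_o$ be the K\"ahler cone. Some chamber adjacent to $\mathcal K$ lies outside the $O$-orbit of $\mathcal K$. Otherwise this orbit would be closed under adjacency and would contain all chambers. Write the adjacent chamber as $R\mathcal K$, where $R$ is the reflection in a root $d\in H_o$. Then $R\notin O$, so $d\notin N$.

As $R$ fixes $\omega(o)$, we can pull back the universal deformation of $X_o$ along the period map $[R\omega]$. This gives a family $f'$ over a neighborhood of $o$. Compose its marking with $R$. Then $f'$ has the period map $[\omega]$, and $X'_o$ has the K\"ahler cone $R\mathcal K$. In particular $f'$ is pointwise isomorphic to $f$. A local isomorphism at $o$ would induce an isometry of $\Lambda$ that takes $R\mathcal K$ to $\mathcal K$ and preserves $\CC\omega(s)$ for $s$ near $o$. By the identity theorem and continuity this isometry would lie in $O$, contrary to the choice of $R$. This proves the first assertion.

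Now let $\dim S=1$. Choose K\"ahler classes $\kappa_s$ on $X_s$ and $\kappa'_s$ on $X'_s$ that depend continuously on $s$ in a compact disc around $o$; both lie in $C_s$. Suppose that a root $\delta\in H_s$ separates them. Then $\delta$ is orthogonal to the positive definite $3$-space spanned by $\Re\omega(s)$, $\Im\omega(s)$, and some point of the segment $[\kappa_s,\kappa'_s]$. These $3$-spaces form a compact set, and their complements are negative definite. So only finitely many $\delta$ occur.

If one $\delta$ occurred for a sequence of points $s\ne o$ tending to $o$, it would lie in $N$ and separate $\kappa_o$ from $\kappa'_o$. The latter forces $\delta=\pm d$, a contradiction. Hence $X_s$ and $X'_s$ have the same K\"ahler cone for all $s\ne o$ near $o$. For these $s$ there is a unique isomorphism $X_s\to X'_s$ that respects the markings. By universality and the local Torelli theorem, these isomorphisms form an isomorphism of families over a punctured disc. We use it to glue $f'$ to $f_{S\setminus\{o\}}$. The resulting family over $S$ is pointwise isomorphic to $f$, but not locally isomorphic to $f$ at $o$.
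\end{proof}

\section{Bounds for the exceptional set}

For two families $X$ and $X'$ over a complex space $S$, the isomorphisms between their base changes are represented by a complex space $\Isom_S(X,X')\to S$. It is open in a relative Douady space \cite{Dou66} and is second countable \cite{Fuj79}.

We will use the following decomposition. Let $p\colon I\to S$ be a holomorphic map from a complex space to a manifold. Then $I$ is a countable union of locally closed submanifolds $I_j$ such that each $S_j=p(I_j)$ is a locally closed submanifold, and $I_j\to S_j$ is isomorphic to a projection of a product of two balls. Indeed, the rank theorem applies on $I_{\mathrm{red}}$ outside a nowhere dense analytic subset, and we conclude by induction on the dimension of the irreducible components.

\begin{lemm}\label{extend}
For any two families over a manifold $S$ there is a thin set outside of which every isomorphism $X_s\to X'_s$ extends to a local isomorphism of the families.
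\end{lemm}
\begin{proof}
Decompose $I=\Isom_S(X,X')$ as above, and take the union of those $S_j$ that are not open. Through each point of $I$ over the complement there passes a local section.
\end{proof}

To make the thin set independent of $f'$ we need a countability statement. It is close to the relation between constancy of $\hz$ and versality in \cite[Section IV]{Mee11}; we give a direct proof. By Kuranishi \cite{Kur65}, a compact complex manifold $Y_0$ has a deformation $\pi\colon Y\to K$ over a possibly nonreduced space $K\ni0$ that is complete at every point and whose Kodaira--Spencer map is bijective at $0$.

\begin{lemm}\label{countable}
After shrinking $K$, every compact complex manifold $W$ with $\hz(W)=\hz(Y_0)$ is isomorphic to $Y_k$ for at most countably many $k\in K$.
\end{lemm}
\begin{proof}
Put $c=\hz(Y_0)$. After shrinking, embed $K$ in its Zariski tangent space $\CC^m$ at $0$, with coordinates $t_i$. By \cite[Chapter III]{BS76} we may assume that there is a complex $(\mathscr E^\bullet,d)$ of finite free $\mathscr O_K$-modules in nonnegative degrees such that $\mathscr E^\bullet\otimes\mathscr F$ computes $R^\bullet\pi_*(\Theta_{Y/K}\otimes\pi^*\mathscr F)$, functorially in the coherent sheaf $\mathscr F$. Take $\mathscr F=\Omega_K$, and represent the Kodaira--Spencer class near $0$ by $\sum e_i\otimes dt_i$ with sections $e_i$ of $\mathscr E^1$. The Kodaira--Spencer map at $k$ then sends a tangent vector $v\in\CC^m$ of $K$ to the class of $\sum v_ie_i(k)$.

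Consider the linear maps
\[
\CC^m\oplus\mathscr E^0(k)\to\mathscr E^1(k),\qquad(v,\xi)\mapsto\sum v_ie_i(k)+d\xi.
\]
For $k=0$ the kernel has dimension $c$. After shrinking $K$ it has dimension at most $c$ for all $k$. If $\hz(Y_k)=c$, the kernel therefore equals $0\oplus\ker d$. So the Kodaira--Spencer map is injective at every such $k$.

Now cover $\Isom_K(W\times K,Y)$ by countably many connected manifolds. The pullback of $Y$ to each of them is trivial. By the injectivity just proved, the map from each of them to $K$ has zero differential and is thus constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{verygeneral}]
By Grauert's semicontinuity theorem we may remove a nowhere dense analytic subset and assume that $S$ is smooth and that $\hz(X_s)$ is locally constant. Since $S$ is second countable, we may then replace it by a small ball around any of its points. Let $Y\to K$ be the Kuranishi family of the fiber at the center, shrunk as in Lemma~\ref{countable}. We may assume that $f$ is a pullback of $Y$.

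Let $I$ be the space of isomorphisms between the pullbacks of $X$ and $Y$ to $S\times K$, and decompose $I\to S$ into pieces $I_j\to S_j$. By Lemma~\ref{countable} the map $I_j\to K$ takes countably many values on each fiber of $I_j\to S_j$. So it is constant on these fibers and factors through a holomorphic map $b_j\colon S_j\to K$. Therefore
\begin{equation}\label{graphs}
\{(s,k)\mid X_s\cong Y_k\}=\bigcup_j\operatorname{graph}(b_j).
\end{equation}

Consider the \'etale space of germs of holomorphic maps from $S$ to $K$. It is Hausdorff by the identity theorem, and its connected components are second countable by the Poincar\'e--Volterra theorem. Let $\Sigma$ be the union of the countably many components that contain the germs of some $b_j$ with $S_j$ open. We have a local biholomorphism $q\colon\Sigma\to S$ and an evaluation map $\beta\colon\Sigma\to K$. Lemma~\ref{extend}, applied to $q^*X$ and $\beta^*Y$, yields a thin set $N\subset\Sigma$. The set $q(N)$ is thin as well.

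Let $o\notin q(N)$, and let $f'$ be pointwise isomorphic to $f$ over a neighborhood of $o$. As $X'_o$ is a fiber of $Y$, completeness gives a connected open $U\ni o$ and a holomorphic map $b\colon U\to K$ with $X'_U\cong b^*Y$. By \eqref{graphs}, the sets $\{s\in U\cap S_j\mid b(s)=b_j(s)\}$ cover $U$. Those without interior points are thin, so one of them has an interior point. Hence one germ of $b$ lies in $\Sigma$. Since $U$ is connected, all germs of $b$ do.

The germ of $b$ at $o$ is not in $N$, and $X_o\cong Y_{b(o)}$. So $q^*X$ and $\beta^*Y$ are locally isomorphic at this germ. This means that $f$ and $f'$ are locally isomorphic at $o$. The last assertion of the theorem follows because a closed thin set is nowhere dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kaehler}]
By resolution of singularities and Remmert's proper mapping theorem we may assume that $S$ is a connected manifold, say of dimension $m$. Let $S_0$ be the dense Zariski open set on which $\hz(X_s)$ takes its minimal value $c$. The closed set $B'=B(f,f')\cup(S\setminus S_0)$ is nowhere dense by Theorem~\ref{verygeneral}. We prove that it is analytic. This is a local question. So let $S$ be a ball over which both families carry continuously varying K\"ahler forms \cite{KS60}.

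Consider the relative Barlet space \cite{Bar75} of cycles of dimension $\dim X_s$ in the fibers of $X\times_SX'\to S$. The homology class of a cycle is locally constant. So on each connected component the volume is bounded over compact subsets of $S$. By Bishop's compactness theorem the connected components are proper over $S$; see \cite{Fuj78,Lie78}. Let $\mathscr C_j$ be the countably many irreducible components that map onto $S$ and contain the graph of an isomorphism.

A cycle in $\mathscr C_j$ has degree one over both factors. It is therefore the graph of an isomorphism exactly when its support is finite over both factors. Hence the graphs form a dense Zariski open subset $\mathscr C_j^\circ$. The image $V_j\subset S$ of $\mathscr C_j^\circ$ is dense, and it is constructible by the Chevalley--Remmert theorem \cite[Chapter V]{Loj91}. We claim that
\begin{equation}\label{good}
S\setminus B'=S_0\cap\bigcup_jV_j.
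\end{equation}

A local isomorphism gives a local section of some $\mathscr C_j^\circ$, which proves one inclusion. For the other, note that the graphs parametrized by a resolution of $\mathscr C_j^\circ$ define a holomorphic map from this connected manifold to $I=\Isom_S(X,X')$. The image lies in one irreducible component $I'$ of $I$, and $I'\to S$ has generic rank $m$. The fibers of $I$ over $S_0$ have pure dimension $c$. Looking at a general point of $I'$, we find $\dim I'=m+c$. At any point of $I'$ over $s\in S_0$, the kernel of the differential of $I\to S$ is $\HH^0(X_s;\Theta_{X_s})$. So the Zariski tangent space of $I$ has dimension at most $m+c$ there. It follows that $I$ is smooth and $I\to S$ is a submersion at that point. A local section passes through it, and \eqref{good} is proved.

By \eqref{good}, the set $B'$ is a countable intersection of constructible sets $Q_j$. Let $Q$ be the smallest closed analytic set that contains $B'$. The closure of the constructible set $Q_j\cap Q$ is analytic and contains $B'$, so it equals $Q$. Hence $Q_j$ contains a dense open subset of $Q$. By Baire's theorem $B'$ is dense in $Q$. As $B'$ is closed, $B'=Q$.
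\end{proof}

\section{Closing remarks}

Over a Riemann surface the results read as follows. The local isomorphism property of a family fails at no more than countably many points, and for K3 surfaces these points are dense unless the family is locally trivial. For two pointwise isomorphic families the set $B(f,f')$ is closed and countable. It is discrete when the fibers are K\"ahler, but it need not be discrete in general, even under Wehler's hypothesis.

We do not know whether Theorem~\ref{wild} can be achieved with fibers of dimension two or three, or with $\hz=0$. Nor have we treated the variant of Wehler's question in \cite[Definition 12.14]{Mee24}, in which all isomorphisms are required to be isotopic to the identity.

\end{document}
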